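\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\RH}{\mathrm H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Eichler integrals and the higher order\\ Eichler-Shimura isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Deitmar's Eichler-Shimura isomorphism for higher order cusp forms is deduced from the classical one by solving a Cousin problem, without Poincar\'e series or dimension counts.
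In weight two the kernel of the map is determined, and the accompanying dimension identity, which fails in positive genus, is corrected.

\tableofcontents

\section*{Introduction}

Cusp forms of higher order came up in the study of modular symbols \cite{CDO} and of crossing probabilities \cite{KZ}.
The dimensions of their spaces were found in \cite{DO} for order two and in \cite{DS} for all orders, and cohomological descriptions were given in \cite{DO,Sim}.
Deitmar \cite{D1} introduced higher order parabolic cohomology and, for even $n\ge0$, a period map
$$
\ph^q:\ S_{n+2}^q(\Ga)\ \to\ \RH^1_{q,\pa}(\Ga,V_n).
$$
By his main result, Theorem 3.2 in the arXiv version of \cite{D1}, this map is bijective for $n\ge2$ and has kernel $S_2^{q-1}(\Ga)$ for $n=0$.
Surjectivity is obtained there by computing both dimensions.
For the target this takes a basis of the graded group ring, long exact sequences and Poincar\'e duality.
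For the source it takes the classification in \cite{DS}, which rests on the spectral continuation of twisted Poincar\'e series.
We know of no other proof in the literature.

The proof below computes neither dimension.
It uses the module $E$ of real Eichler integrals of all cusp forms for the subgroup generated by the parabolic elements.
For $n\ge2$, a gluing argument and the classical Eichler-Shimura theorem show that every ordinary parabolic cocycle in $E$ is the coboundary of a unique element.
By a short induction, any module with this property has it in every order.
This gives injectivity and surjectivity together.
The only substantial results quoted are the classical Eichler-Shimura theorem, which \cite{D1} also uses, and Serre duality for line bundles on a compact Riemann surface.
Any number of cusps is allowed, including none.

The theorem in \cite{D1} ends with the assertion $\dim S_2^q(\Ga)=\dim\RH^1_{q,\pa}(\Ga,\R)$.
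For $q\ge2$ this is false unless the genus is zero, whether the left side is taken over $\R$ or over $\C$.
We prove the correct formula in its place.
Section \ref{two} serves only this purpose and may be skipped otherwise.

The definitions, and the idea of lowering the order by multiplication with $\ga-1$, are taken from \cite{D1}.
The view of period cocycles as coboundaries of integrals is Eichler's \cite{Ei}, and sheaf cohomology was applied to them by Gunning \cite{Gu}.
The role of $\RH^1$ as the obstruction to raising the order is visible in \cite[Section 2.1]{D2}; compare also \cite{BD} for Maass forms.
In order two, Diamantis \cite{Di} has recently constructed cusp forms for $\Ga_0(N)$ by prescribing principal parts, which is akin to our gluing step.

\section{Arbitrary groups}

Let $\Ga$ be a group, $P\subset\Ga$ a conjugation invariant subset, and $\Sigma$ the normal subgroup generated by $P$.
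Put $A=\R[\Ga]$, and let $I$ and $I_\Sigma$ be the augmentation ideals of $\Ga$ and $\Sigma$.
The left ideal $AI_\Sigma$ is generated by the elements $p-1$ with $p\in P$, and it is two-sided.
For $q\ge1$ set
$$
J_q=I^q+AI_\Sigma .
$$
These are two-sided ideals with $J_1=I$ and $J_qI\subset J_{q+1}$.

For an $A$-module $M$ define
$$
\partial_q:M\to\Hom_A(J_q,M),\qquad (\partial_qx)(m)=mx.
$$
The first cohomology of order $q$ is $\RH_q^1(\Ga,M)=\Ext^1_A(A/J_q,M)$.
Since $A$ is free, this is the cokernel of $\partial_q$.
We put
\begin{align*}
Z_q(M)&=\{\psi\in\Hom_A(J_q,M):\ \psi(p-1)\in(p-1)M\text{ for all }p\in P\},\\
\RH^1_{q,\pa}(\Ga,M)&=Z_q(M)/\partial_qM.
\end{align*}
For $q=1$, the rule $\xi(\ga)=\psi(\ga-1)$ identifies $\Hom_A(I,M)$ with the space of ordinary cocycles, that is, of maps with $\xi(\ga\tau)=\xi(\ga)+\ga\xi(\tau)$.

\begin{lemma}\label{order}
If $\partial_1:M\to Z_1(M)$ is bijective, then $\partial_q:M\to Z_q(M)$ is bijective for every $q\ge1$.
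\end{lemma}

\begin{proof}
Let $q\ge2$ and assume the claim for $q-1$.
If $J_qx=0$, then $J_{q-1}$ annihilates $Ix$, so $Ix=0$, so $x=0$.

Now let $\psi\in Z_q(M)$.
For $p\in P$ and $\ga\in\Ga$ put $p'=\ga^{-1}p\ga\in P$. Then
$$
\psi((p-1)\ga)=\ga\psi(p'-1)\ \in\ \ga(p'-1)M=(p-1)M.
$$
Hence for every $a\in I$ the map $m\mapsto\psi(ma)$ belongs to $Z_{q-1}(M)$.
So there is a unique $\chi(a)\in M$ with
$$
\psi(ma)=m\chi(a)\qquad\text{for all }m\in J_{q-1}.
$$
For $b\in A$ we have $mb\in J_{q-1}$ and so $\psi(mba)=mb\chi(a)$.
For $a\in J_q$ we have $\psi(ma)=m\psi(a)$.
By uniqueness, $\chi:I\to M$ is therefore $A$-linear and extends $\psi$.
As $J_q$ contains every $p-1$, it follows that $\chi\in Z_1(M)$.
Thus $\chi=\partial_1x$ for some $x\in M$, and $\psi=\partial_qx$.
\end{proof}

\section{Fuchsian groups}

From here on $\Ga\subset\PSL_2(\R)$ is a torsion-free discrete subgroup of finite covolume, and $P$ is the set of its parabolic elements.
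Let $\HH^*$ be the union of the upper half plane $\HH$ and the cusps of $\Ga$.
Then $X=\Ga\backslash\HH^*$ is a compact Riemann surface.
Write $g$ for its genus, $D$ for the reduced divisor of cusps, and $s=\deg D$.
The covolume of $\Ga$ is $2\pi(2g-2+s)$, so $2g-2+s>0$.

The group $\Sigma$ contains the stabilizer of every point of $\HH^*$.
Therefore
$$
\pi:\ Y=\Sigma\backslash\HH^*\ \to\ X
$$
is an unramified Galois covering with group $\Pi=\Ga/\Sigma$.
Filling in the punctures of $\Ga\backslash\HH$ divides its fundamental group $\Ga$ by $\Sigma$.
So $Y$ is the universal covering of $X$, and $\Pi\cong\pi_1(X)$.

\subsection{Parabolic cohomology}

In \cite{D1}, parabolic cohomology is defined as the kernel of the restriction
$$
\RH^1_q(\Ga,M)\ \to\ \prod_c\RH^1(\Ga_c,M),
$$
where $c$ runs through all cusps and $\Ga_c$ is the stabilizer of $c$.
We keep all cusps here and do not pass to representatives.
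The restriction of $\psi$ is the cocycle $p\mapsto\psi(p-1)$.
As $\Ga_c$ is cyclic, this is a coboundary if and only if $\psi(p-1)\in(p-1)M$ for all $p\in\Ga_c$.
So the kernel is the space $\RH^1_{q,\pa}(\Ga,M)$ of Section 1.

\subsection{Cusp forms}

Let $k\ge2$ be even.
We use the slash operator $(f|_k\ga)(z)=\ga'(z)^{k/2}f(\ga z)$ and the left action $\ga f=f|_k\ga^{-1}$.
For each cusp $c$ choose $\sigma_c\in\PSL_2(\R)$ such that $\sigma_c^{-1}\Ga_c\sigma_c$ is generated by $z\mapsto z+1$.

Let $\CS_k$ be the space of all $\Sigma$-invariant holomorphic functions $f$ on $\HH$ such that, for every cusp $c$, the function $f|_k\sigma_c$ decays exponentially as $\Im z\to\infty$.
No uniformity in $c$ is required.
This is a $\Pi$-module, and the space of cusp forms of order $q$ is
$$
S_k^q(\Ga)=\{f\in\CS_k:I^qf=0\}=\{f\in\CS_k:J_qf=0\}.
$$
This restates the recursive definition of \cite{D1}.
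In particular, $S^1_k(\Ga)$ is the space of classical cusp forms.

We quote the following consequences of Serre duality \cite[\S17]{Fo}.
One has $\dim_\C\RH^1(X,\CO)=g$, and $\RH^1(X,L)=0$ for every holomorphic line bundle $L$ of degree greater than $2g-2$.
The next lemma is also standard, see \cite[Appendix to \S2]{Mu}, but we include its proof.

\begin{lemma}\label{glue}
Let $L$ be a holomorphic line bundle on $X$ and let $M=\RH^0(Y,\pi^*L)$.
Then there is a $\C$-linear injection $\RH^1(\Pi,M)\hookrightarrow\RH^1(X,L)$.
\end{lemma}

\begin{proof}
Cover $X$ by discs $U_i$ and write $\pi^{-1}U_i$ as a disjoint union of sheets $\ga W_i$, $\ga\in\Pi$.
Given a cocycle $\xi:\Pi\to M$, let $u_i$ be the section over $\pi^{-1}U_i$ which equals $-\xi(\ga)$ on $\ga W_i$.
For $\tau\in\Pi$ we have, on each sheet $\ga W_i$,
$$
(\tau-1)u_i=-\tau\xi(\tau^{-1}\ga)+\xi(\ga)=\xi(\tau).
$$
So the differences $u_i-u_j$ are $\Pi$-invariant.
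They form a \v Cech cocycle on $X$ with values in $L$, which depends linearly on $\xi$.

If its class vanishes, then $u_i-u_j=h_i-h_j$ with invariant holomorphic sections $h_i$ over $\pi^{-1}U_i$.
The sections $u_i-h_i$ then glue to an element $u\in M$ with $(\tau-1)u=\xi(\tau)$ for all $\tau$.
Conversely, if such a $u$ exists, then the invariant sections $h_i=u_i-u$ show that the class vanishes.
\end{proof}

\begin{proposition}\label{vanish}
For $k\ge4$ one has $\RH^1(\Pi,\CS_k)=0$.
\end{proposition}

\begin{proof}
Write $k=2r$ and attach to $f\in\CS_k$ the $\Sigma$-invariant differential $f(z)\,dz^r$.
After a cusp $c$ is moved to $\infty$ by means of $\sigma_c$, a local coordinate on $Y$ is $t=e^{2\pi iz}$, and $dz=dt/(2\pi it)$.
So decay of $f$ at $c$ means that the differential has a pole of order at most $r-1$ there.
With $K$ the canonical bundle of $X$, we obtain an isomorphism of $\Pi$-modules
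\begin{equation}\label{sections}
\CS_k\cong\RH^0(Y,\pi^*L),\qquad L=K^{r}((r-1)D),
\end{equation}
valid for all $r\ge1$.
The degree of $L$ is $2g-2+(r-1)(2g-2+s)$.
For $r\ge2$ this exceeds $2g-2$, so $\RH^1(X,L)=0$ and Lemma \ref{glue} gives the claim.
\end{proof}

\subsection{Dimensions in weight two}\label{two}

Assume $g\ge1$.
Then $\Pi$ has generators $a_1,b_1,\dots,a_g,b_g$ and the single relator $w=[a_1,b_1]\cdots[a_g,b_g]$, where $[a,b]=aba^{-1}b^{-1}$.
We count cocycles from this presentation, in the manner of Weil \cite{We}.

\begin{lemma}\label{count}
Let $M$ be a $\C[\Pi]$-module with $M^\Pi=\C$, and suppose that the natural map $\Hom(\Pi,\R)\to\RH^1(\Pi,M)$ is onto.
Put $M_q=\{x\in M:I^qx=0\}$ and $d_q=\dim_\C M_q$.
Then $d_0=0$, $d_1=1$, and for $q\ge1$,
$$
d_{q+1}=2g\,d_q-d_{q-1}+1-\dim_\C\RH^1(\Pi,M).
$$
\end{lemma}

\begin{proof}
Let $C_q$ be the space of cocycles $\Pi\to M_q$.
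It contains $\Hom(\Pi,\R)$, so the coboundary map gives an exact sequence
$$
0\to\C\to M_{q+1}\to C_q\to\RH^1(\Pi,M)\to0.
$$
A cocycle of the free group on the $a_i,b_i$ takes arbitrary values on the generators, and it descends to $\Pi$ exactly when it vanishes at $w$.
Its value at $w$ lies in $M_{q-1}$, because modulo $M_{q-1}$ it is a homomorphism to an abelian group.
Thus $C_q$ is the kernel of the map $\rho:M_q^{2g}\to M_{q-1}$ given by evaluation at $w$, and it remains to show that $\rho$ is onto.

Write $a=a_1$ and $b=b_1$. The cocycle rule gives
\begin{equation}\label{fox}
\rho(u,v,0,\dots,0)=-a(b-1)a^{-1}u+aba^{-1}(a-1)b^{-1}v.
\end{equation}
So it suffices to prove $(a-1)M_q=(b-1)M_q=M_{q-1}$.
This is clear for $q=1$. Assume it for $q$.
By \eqref{fox}, every $u\in M_q$ is then the value $\xi(a)$ of some $\xi\in C_q$.
By hypothesis $\xi(\ga)=(\ga-1)x+\lambda(\ga)$ with $\lambda\in\Hom(\Pi,\R)$ and $x\in M$, and necessarily $x\in M_{q+1}$.
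Hence $M_q=(a-1)M_{q+1}+\R$.
The complex vector space $M_q/(a-1)M_{q+1}$ thus has real dimension at most one, so it is zero.
The same argument applies to $b$.
\end{proof}

Define $N_g(-1)=0$, $N_g(0)=1$ and $N_g(q+1)=2gN_g(q)-N_g(q-1)$.

\begin{proposition}\label{dim}
For $g\ge1$ and $q\ge1$ one has
\begin{align*}
\dim_\R\RH^1_{q,\pa}(\Ga,\R)&=N_g(q),\\
\dim_\R S_2^q(\Ga)&=N_g(q)+N_g(q-1)-1.
\end{align*}
\end{proposition}

The first formula is in \cite{D1}, and the second is equivalent to the weight two formula of \cite{DS}.
Both follow from Lemma \ref{count}.

\begin{proof}
For the trivial module, $\partial_q=0$, and $Z_q(\R)$ consists of the linear forms on $J_q$ which vanish on $IJ_q+AI_\Sigma=J_{q+1}$.
So $\RH^1_{q,\pa}(\Ga,\R)$ is dual to $J_q/J_{q+1}$.
Let $M$ be the module of all functions $\Pi\to\C$.
It is coinduced, so $M^\Pi=\C$ and $\RH^1(\Pi,M)=0$.
The space $M_q$ is $\Hom_\R(A/J_q,\C)$, whence $\dim J_q/J_{q+1}=d_{q+1}-d_q$.
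By Lemma \ref{count} these differences begin with $1$ and $2g$ and obey the recursion of $N_g$.
This proves the first formula.

Next let $M=\CO(Y)$, so again $M^\Pi=\C$.
The map $\Hom(\Pi,\R)\to\RH^1(\Pi,M)$ is injective.
Indeed, if $(\ga-1)u$ is a real constant for every $\ga$, then $\Im u$ is a harmonic function on the compact surface $X$, so $u$ is constant.
The source has real dimension $2g$, and by Lemma \ref{glue} the target has complex dimension at most $g$.
So the map is bijective, and Lemma \ref{count} gives
$$
d_{q+1}=2g\,d_q-d_{q-1}+1-g.
$$
The numbers $2d_{q+1}-1$, $q\ge0$, therefore obey the recursion of $N_g$.
They begin with $1$ and $2g+1$, so they equal $N_g(q)+N_g(q-1)$.
By \eqref{sections}, $\CS_2$ is the space of holomorphic $1$-forms on the simply connected surface $Y$.
Differentiation thus identifies $M/\C$ with $\CS_2$, and $M_{q+1}/\C$ with $S_2^q(\Ga)$.
Hence $\dim_\R S_2^q(\Ga)=2d_{q+1}-2$, as required.
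\end{proof}

\section{Eichler integrals and the period map}

Let $n\ge0$ be even and $k=n+2$.
Let $V=V_n$ be the space of real homogeneous polynomials of degree $n$ in the entries of a column $T=(T_1,T_2)^t$, with the action $(\ga v)(T)=v(\ga^{-1}T)$.
For $f\in\CS_k$ put
$$
\omega(f)=2\pi i\,f(z)(T_1-zT_2)^n\,dz.
$$
If $\ga$ has lower row $(c,d)$, then $\ga(T_1-zT_2)^n=(cz+d)^n(T_1-(\ga z)T_2)^n$. Hence
\begin{equation}\label{equiv}
\ga^*\omega(f)=\ga\cdot\omega(f|_k\ga),\qquad\ga\in\PSL_2(\R).
\end{equation}
For $z\in\HH$, Deitmar's period map is the linear extension to $A$ of
$$
\ph_z(f)(\ga)=\ga\int_z^{\ga^{-1}z}\Re\omega(f),
$$
the real part being taken coefficientwise.

An \emph{Eichler integral} of $f\in\CS_k$ is a function $F:\HH\to V$ with $dF=\Re\omega(f)$.
It exists and is unique up to a constant.
It also determines $f$, since a holomorphic $1$-form is determined by its real part.
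Let $E$ be the space of all Eichler integrals, with the action $(\ga F)(z)=\ga\,(F(\ga^{-1}z))$.
By \eqref{equiv}, $\ga F$ is an Eichler integral of $\ga f$.
So $F\mapsto f$ gives an exact sequence of $A$-modules
$$
0\to V\to E\to\CS_k\to0.
$$
In particular,
\begin{equation}\label{crit}
f\in S_k^q(\Ga)\quad\Longleftrightarrow\quad J_qF\subset V.
\end{equation}

\begin{lemma}\label{par}
For $p\in P$ one has $(p-1)E=(p-1)V$.
\end{lemma}

\begin{proof}
Let $c$ be the cusp fixed by $p$, and let $F$ be an Eichler integral of $f$.
By \eqref{equiv}, the form $\sigma_c^*\omega(f)$ decays exponentially in every vertical strip.
So $F(\sigma_cz)$ tends to a limit $v\in V$ as $\Im z\to\infty$ with $\Re z$ bounded.
The function $(p-1)F$ is constant, since $(p-1)f=0$.
As $\sigma_c^{-1}p\sigma_c$ is a horizontal translation, passing to the limit shows that this constant is $(p-1)v$.
\end{proof}

\begin{lemma}\label{period}
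Let $q\ge1$ and $f\in S_k^q(\Ga)$.
The restriction of $\ph_z(f)$ to $J_q$ lies in $Z_q(V)$.
Its class $\ph^q(f)\in\RH^1_{q,\pa}(\Ga,V)$ is independent of $z$, and it is the class of $\partial_qF$ for any Eichler integral $F$ of $f$.
\end{lemma}

\begin{proof}
For any such $F$ we have $\partial_qF\in Z_q(V)$ by \eqref{crit} and Lemma \ref{par}.
A different choice of $F$ changes $\partial_qF$ by an element of $\partial_qV$.
Choose $F$ with $F(z)=0$.
Then $\ph_z(f)(m)=(mF)(z)$ for all $m\in A$.
For $m\in J_q$ the function $mF$ is constant, so $\ph_z(f)(m)=mF$.
\end{proof}

For $q=1$, evaluation of the constant $(\ga-1)F$ at $\ga z$ shows that $\ph^1(f)$ is the class of the usual cocycle $\ga\mapsto-\int_z^{\ga z}\Re\omega(f)$.
The classical Eichler-Shimura theorem \cite[Theorem 8.4]{Sh} states that
$$
\ph^1:\ S_{n+2}^1(\Ga)\ \to\ \RH^1_{1,\pa}(\Ga,V_n)
$$
is an $\R$-linear isomorphism for every even $n\ge0$.

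\begin{lemma}\label{base}
If $n=0$, then $E^\Ga=\R$.
If $n\ge2$, then $\partial_1:E\to Z_1(E)$ is bijective.
\end{lemma}

\begin{proof}
If $F\in E^\Ga$, then $f\in S^1_k(\Ga)$ and $\ph^1(f)=0$, so $f=0$.
Thus $E^\Ga=V^\Ga$, which settles the case $n=0$.

Let $n\ge2$.
The zeros of a non-zero element of $V^\Ga$ would form a finite non-empty $\Ga$-stable subset of $\mathbb P^1(\C)$.
There is no such set, as $\Ga$ is non-elementary.
So $E^\Ga=0$ and $\partial_1$ is injective.

Let $\psi\in Z_1(E)$.
Its image in $Z_1(\CS_k)$ corresponds to a cocycle which vanishes on $P$, because $(p-1)\CS_k=0$.
This cocycle factors through $\Pi$, so by Proposition \ref{vanish} it is the coboundary of some $f\in\CS_k$.
Let $F$ be an Eichler integral of $f$.
Then $\psi-\partial_1F$ takes values in $V$, and by Lemma \ref{par} it lies in $Z_1(V)$.
Since $\ph^1$ is onto, we have $Z_1(V)\subset\partial_1E$.
Hence $\psi\in\partial_1E$.
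\end{proof}

\begin{theorem}\label{main}
Let $\Ga\subset\PSL_2(\R)$ be discrete, torsion-free and of finite covolume.
Let $n\ge0$ be even and $q\ge2$.
\begin{enumerate}[\rm (a)]
\item For $f\in S^q_{n+2}(\Ga)$ the map $\ph_z(f):J_q\to V_n$ is $A$-linear.
Its class $\ph^q(f)$ is parabolic and independent of $z$.
\item For $n\ge2$, the map
$$
\ph^q:\ S_{n+2}^q(\Ga)\ \to\ \RH^1_{q,\pa}(\Ga,V_n)
$$
is an $\R$-linear isomorphism.
\item For $n=0$ one has $\ker\ph^q=S_2^{q-1}(\Ga)$, so that $S_2^q(\Ga)/S_2^{q-1}(\Ga)$ embeds into $\RH^1_{q,\pa}(\Ga,\R)$.
\item If $g=0$, then $S_2^q(\Ga)$ and $\RH^1_{q,\pa}(\Ga,\R)$ both vanish.
If $g\ge1$, then
$$
\dim_\R S_2^q(\Ga)=\dim_\R\RH^1_{q,\pa}(\Ga,\R)+\dim_\R\RH^1_{q-1,\pa}(\Ga,\R)-1.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{period}.
In the rest of the proof, $f$ denotes the image of $F\in E$ in $\CS_k$.

(b) By Lemmas \ref{base} and \ref{order}, the map $\partial_q:E\to Z_q(E)$ is bijective.
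If $\ph^q(f)=0$, then $\partial_qF=\partial_qv$ for some $v\in V$, so $F=v$ and $f=0$.
If $\psi\in Z_q(V)\subset Z_q(E)$ is given, then $\psi=\partial_qF$ for some $F\in E$.
By \eqref{crit} we have $f\in S_k^q(\Ga)$, and $\ph^q(f)$ is the class of $\psi$.

(c) Here $\partial_qV=0$, and $\Sigma$ acts trivially on $E$ by Lemma \ref{par}.
With Lemma \ref{base} we get
$$
\ph^q(f)=0\ \Leftrightarrow\ I^qF=0\ \Leftrightarrow\ I^{q-1}F\subset E^\Ga=\R\ \Leftrightarrow\ I^{q-1}f=0.
$$

(d) If $g=0$, then $\Sigma=\Ga$ and $J_q=I$.
Both spaces then agree with those of order one, which have real dimension $2g=0$.
For $g\ge1$ apply Proposition \ref{dim}.
\end{proof}

\noindent{\bf Remark.}
For $g\ge1$ the sequence $N_g$ is strictly increasing.
So for $q\ge2$, Proposition \ref{dim} gives
$$
\dim_\C S_2^q(\Ga)\ <\ \dim_\R\RH^1_{q,\pa}(\Ga,\R)\ <\ \dim_\R S_2^q(\Ga),
$$
and the equality asserted in \cite{D1} fails in either reading.
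In genus one this can be seen directly.
There $Y=\C$ and $\Pi$ is a lattice.
By Liouville's theorem and induction, $S_2^q(\Ga)$ consists of the forms $Q(\zeta)\,d\zeta$ with $Q$ a polynomial of degree less than $q$.
On the other hand $A/J_q\cong\R[x,y]/(x,y)^q$, so $\dim J_q/J_{q+1}=q+1$.
The three dimensions above are thus $q$, $q+1$ and $2q$.

\small
\begin{thebibliography}{99}

\bibitem{BD}
{\bf Bruggeman, R.; Diamantis, N.:}
{\it Higher order Maass forms.}
arXiv:1003.4116.

\bibitem{CDO}
{\bf Chinta, G.; Diamantis, N.; O'Sullivan, C.:}
{\it Second order modular forms.}
Acta Arith. 103 (2002), 209--223.

\bibitem{D1}
{\bf Deitmar, A.:}
{\it Higher order group cohomology and the Eichler-Shimura map.}
J. Reine Angew. Math. 629 (2009). References are to arXiv:0710.0260.

\bibitem{D2}
{\bf Deitmar, A.:}
{\it Invariants, cohomology, and automorphic forms of higher order.}
Selecta Math. (N.S.) 18 (2012), 855--883.

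\bibitem{Di}
{\bf Diamantis, N.:}
{\it Arithmetic applications of second-order cusp forms.}
arXiv:2612.27704.

\bibitem{DO}
{\bf Diamantis, N.; O'Sullivan, C.:}
{\it The dimensions of spaces of holomorphic second-order automorphic forms and their cohomology.}
Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0411135.

\bibitem{DS}
{\bf Diamantis, N.; Sim, D.:}
{\it The classification of higher-order cusp forms.}
J. Reine Angew. Math. 622 (2008); arXiv:math/0610007.

\bibitem{Ei}
{\bf Eichler, M.:}
{\it Eine Verallgemeinerung der Abelschen Integrale.}
Math. Z. 67 (1957), 267--298.

\bibitem{Fo}
{\bf Forster, O.:}
{\it Lectures on Riemann surfaces.}
Graduate Texts in Mathematics 81, Springer, New York, 1981.

\bibitem{Gu}
{\bf Gunning, R.C.:}
{\it The Eichler cohomology groups and automorphic forms.}
Trans. Amer. Math. Soc. 100 (1961), 44--62.

\bibitem{KZ}
{\bf Kleban, P.; Zagier, D.:}
{\it Crossing probabilities and modular forms.}
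J. Statist. Phys. 113 (2003), 431--454.

\bibitem{Mu}
{\bf Mumford, D.:}
{\it Abelian varieties.}
Oxford University Press, London, 1970.

\bibitem{Sh}
{\bf Shimura, G.:}
{\it Introduction to the arithmetic theory of automorphic functions.}
Iwanami Shoten and Princeton University Press, 1971.

\bibitem{Sim}
{\bf Sim, D.:}
{\it The classification of higher order modular forms and their cohomology.}
arXiv:0709.3338.

\bibitem{We}
{\bf Weil, A.:}
{\it Remarks on the cohomology of groups.}
Ann. of Math. (2) 80 (1964), 149--157.

\end{thebibliography}
\end{document}
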